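\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\BC{{\mathcal{BC}}}
\def\SC{{\mathcal{SC}}}
\def\fC{{\mathfrak C}}
\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}
\def\bC{{\mathbb C}}
\def\bZ{{\mathbb Z}}
\def\Hom{\mathrm{Hom}}
\def\Burn{\mathrm{Burn}}

\begin{document}

\title[Splitting combinatorial Burnside groups]{A short proof of the splitting of combinatorial Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the structure theorem of Tschinkel, Yang, and Zhang for combinatorial Burnside groups, by showing that the two blowup relations involved are conjugate under a unipotent operator.
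\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Consider a generically free action of a finite group $G$ on a smooth projective variety of dimension $n$, over an algebraically closed field of characteristic zero. Kresch and Tschinkel \cite{BnG} attach to it a class in a group $\Burn_n(G)$, which depends only on the equivariant birational type of the action (see \cite{KT-survey} for a survey). The discrete part of this invariant lies in the {\em combinatorial Burnside group}
$$
\BC_n(G)
$$
of \cite{KT-struct}. Its generators $(H,Y,\beta)$ record, for a stratum of a suitable model,
\begin{itemize}
\item the generic stabilizer $H$, an abelian group,
\item the subgroup $Y\subseteq Z_G(H)$ preserving the stratum, and
\item the weights $\beta$ of $H$ in the normal directions.
\end{itemize}

Tschinkel, Yang, and Zhang \cite{TYZ} expressed $\BC_n(G)$ through the symbols groups $\cB_n(H)$ of \cite{KPT}:
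\begin{equation}
\label{eqn:main}
\BC_n(G)\simeq \bigoplus_{[H,Y]} \cB_n(H)/(\mathbf C_{(H,Y)}).
\end{equation}
Here $[H,Y]$ runs through conjugacy classes of pairs with $H\neq 1$, and $(\mathbf C_{(H,Y)})$ identifies symbols conjugate under $N_G(H)\cap N_G(Y)$.

The obstacle to \eqref{eqn:main} is one term of the blowup relation, in which $H$ is replaced by a smaller group. Deleting that term gives a group $\BC'_n(G)$ which visibly splits. The main theorem of \cite{TYZ} says that summation over subgroups defines an isomorphism
$$
\Psi:\BC_n(G)\to \BC'_n(G).
$$
The proof given there, the only one we know of, has two halves. The first checks that $\Psi$ respects the relations. The second checks the same for its Moebius inverse $\Phi$, by rearranging a double sum and applying Weisner's theorem \cite{Weisner} to a subgroup lattice.

In this note, we remove the second half, together with the lattice theory behind it. The idea is to let $\Psi$ act on the {\em relations} as well as on the generators. Once trivial characters are allowed in $\beta$, the two blowup relations become endomorphisms $D$ and $D'$ of one free abelian group, and
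$$
\Psi D=D'\Psi.
$$
Since $\Psi$ is unipotent, it carries the image of $D$ {\em onto} the image of $D'$. This gives Theorem~\ref{thm:main}, for all $G$ and $n$ and with integer coefficients. No outside result is used, and the Moebius function enters only through its definition, in the formula for the inverse.

The statement and the maps $\Psi$ and $\Phi$ are due to \cite{TYZ}. So is the device of sorting subgroups according to whether two characters agree on them, which occurs in the first half of their proof. The principle that summation over subobjects turns intersections into projections is that of Solomon's Moebius algebra \cite{Solomon}; it is also a known route to Weisner's theorem (see \cite{Greene}).

\section{Symbols groups}
\label{sect:symb}

Let $H$ be a finite abelian group, and write $H^\vee=\Hom(H,\bC^\times)$ additively. To a sequence $\beta=(b_1,\ldots,b_r)$ in $H^\vee$, with $r\ge 2$, we attach
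$$
\beta_1:=(b_1-b_2,b_2,b_3,\ldots,b_r),\qquad
\beta_2:=(b_1,b_2-b_1,b_3,\ldots,b_r).
$$
For $H\ne 1$, the group
$$
\cB_n(H)
$$
is generated by the $n$-tuples $\beta$ spanning $H^\vee$, taken up to order. For $n\ge 2$, these are subject to
\begin{itemize}
\item[$(\mathbf B)$] $\beta=\beta_1+\beta_2$ if $b_1\ne b_2$, and $\beta=(0,b_2,\ldots,b_n)$ if $b_1=b_2$.
\end{itemize}

This is the group of \cite{KPT}, as presented in \cite[Section 2]{HKT}. The clause for $b_1=b_2$ is not displayed in \cite[Section 3]{TYZ}, but it is the one used in the proof of \cite[Lemma 5.1]{TYZ}. It is needed: imposing $\beta=\beta_1+\beta_2$ in all cases would give $\bZ/2$ for $n=|H|=2$, whereas $\BC_2(H)=0$.

\section{Combinatorial Burnside groups}
\label{sect:gen}

\subsection*{Triples}
Fix a finite group $G$ and $n\ge 1$. Let $\cT$ be the free abelian group on {\em triples}
$$
\fs=(H,Y,\beta),
$$
in which
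\begin{itemize}
\item $H$ and $Y$ are subgroups of $G$, with $H$ abelian and $H\subseteq Y\subseteq Z_G(H)$,
\item $\beta=(b_1,\ldots,b_r)$ spans $H^\vee$, and $1\le r\le n$.
\end{itemize}
We call $\fs$ {\em degenerate} if some $b_i$ is zero. Conjugation by $g\in G$ gives a triple $\fs^g=(gHg^{-1},gYg^{-1},\beta^g)$. For a subgroup $K\subseteq H$, the {\em restriction}
$$
\fs|_K:=(K,Y,\beta|_K)
$$
is again a triple, because $H^\vee\to K^\vee$ is onto. For $r\ge 2$, we put
$$
\fs_1:=(H,Y,\beta_1),\qquad \fs_2:=(H,Y,\beta_2),\qquad \bar H:=\ker(b_1-b_2).
$$

\subsection*{Relations}
The group $\SC_n(G)$ is the quotient of $\cT$ by
\begin{itemize}
\item[$(\mathbf Z)$] zero character: $\fs=0$ if $\fs$ is degenerate,
\item[$(\mathbf O)$] reordering: $\fs$ is unchanged by permutations of $\beta$.
\end{itemize}
The group $\BC_n(G)$ is the further quotient by
\begin{itemize}
\item[$(\mathbf C)$] conjugation: $\fs=\fs^g$ for $g\in G$,
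\item[$(\mathbf V)$] vanishing: $\fs=0$ if $b_1+b_2=0$,
\item[$(\mathbf E)$] equal characters: $\fs=(H,Y,(b_2,\ldots,b_r))$ if $b_1=b_2$,
\item[$(\mathbf{B2})$] blowup: $\fs=\fs_1+\fs_2+\fs|_{\bar H}$ if $\fs$ is nondegenerate and $b_1\ne b_2$.
\end{itemize}
The last three relations apply when $r\ge 2$.

These are the groups of \cite[Section 4]{TYZ}, where only nondegenerate triples are taken as generators and $(\mathbf E)$ is counted as part of the blowup relation. Indeed, for degenerate $\fs$, relations $(\mathbf O)$, $(\mathbf C)$, $(\mathbf V)$, $(\mathbf E)$ involve only degenerate triples, and all triples with $H=1$ are degenerate. In \cite{TYZ} the term $\fs|_{\bar H}$ is omitted when some $b_i$ lies in $\langle b_1-b_2\rangle$, which is exactly when it is degenerate.

\section{Structure theory}
\label{sect:struct}

Following \cite{TYZ}, define $\BC'_n(G)$ by replacing $(\mathbf{B2})$ with
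\begin{itemize}
\item[$(\mathbf{B2'})$] $\fs=\fs_1+\fs_2$ if $\fs$ is nondegenerate and $b_1\ne b_2$.
\end{itemize}
As in \cite[Lemma 5.1]{TYZ}, padding with zeros identifies this group with the right side of \eqref{eqn:main}. We include the argument for completeness.

\begin{lemm}
\label{lemm:split}
Let $\cB_n([H,Y])\subseteq \BC'_n(G)$ be spanned by the triples whose first two entries form a pair conjugate to $(H,Y)$. Then
$$
\BC'_n(G)=\bigoplus_{[H,Y],\ H\ne 1}\cB_n([H,Y]),\qquad
\cB_n([H,Y])\simeq\cB_n(H)/(\mathbf C_{(H,Y)}),
$$
where $(\mathbf C_{(H,Y)})$ is the relation $\beta=\beta^g$, for $g\in N_G(H)\cap N_G(Y)$.
\end{lemm}

\begin{proof}
The relations other than $(\mathbf C)$ do not change the pair $(H,Y)$, so they define a direct sum of groups $\cA(H,Y)$, with $H\ne 1$. Padding a nondegenerate $\beta$ with zeros to length $n$ matches the generators of $\cA(H,Y)$ with those of $\cB_n(H)$, both taken up to order. Relation $(\mathbf B)$ is void if $b_1=b_2=0$. Otherwise it becomes
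\begin{itemize}
\item $(\mathbf{B2'})$, if $b_1,b_2$ are nonzero and distinct,
\item $(\mathbf E)$, if they are nonzero and equal,
\item $(\mathbf V)$, if exactly one is zero: it reads $(0,b,\ldots)=(-b,b,\ldots)+(0,b,\ldots)$.
\end{itemize}
All nondegenerate instances of these three relations arise in this way. Thus $\cA(H,Y)\simeq\cB_n(H)$. Finally, $(\mathbf C)$ identifies the summands in a conjugacy class with any chosen one of them. The element of $G$ effecting the identification is unique up to the stabilizer $N_G(H)\cap N_G(Y)$ of the chosen pair, so what remains of $(\mathbf C)$ is $(\mathbf C_{(H,Y)})$.
\end{proof}

Define endomorphisms of $\cT$ by sums over subgroups:
$$
\Psi(\fs):=\sum_{K\subseteq H}\fs|_K,\qquad
\Phi(\fs):=\sum_{K\subseteq H}\mu(K,H)\,\fs|_K.
$$
Here $\mu$ is the Moebius function: by definition, $\sum_{L\subseteq K\subseteq H}\mu(L,K)$, summed over $K$, is $1$ for $L=H$ and $0$ for $L\subsetneq H$. In other words, $\Phi\Psi=1$.

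\begin{theo}[{\cite[Theorem 5.2]{TYZ}}]
\label{thm:main}
For every finite group $G$ and every $n\ge 1$, the map $\Psi$ induces a commutative diagram
$$
\xymatrix{
\SC_n(G)\ar[r]^{\Psi}\ar[d] & \SC_n(G)\ar[d]\\
\BC_n(G)\ar[r]^{\Psi} & \BC'_n(G)
}
$$
in which the vertical arrows are the quotient maps and the horizontal arrows are isomorphisms, with inverses induced by $\Phi$.
\end{theo}

\begin{proof}
Let $\cR\subseteq\cT$ be spanned by the relations common to both groups: $(\mathbf Z)$, $(\mathbf O)$, $(\mathbf C)$, $(\mathbf V)$, $(\mathbf E)$. Define $D,D':\cT\to\cT$ to be zero on triples with $r=1$, and otherwise by
$$
D\fs:=\fs-\fs_1-\fs_2-\fs|_{\bar H},\qquad
D'\fs:=\fs-\fs_1-\fs_2-\delta(\fs)\,\fs,
$$
where $\delta(\fs)$ is $1$ if $b_1=b_2$ and $0$ if not.

\smallskip
\noindent
{\em Step 1: $\BC_n(G)=\cT/(\cR+D\cT)$ and $\BC'_n(G)=\cT/(\cR+D'\cT)$.}

For nondegenerate $\fs$ with $b_1\ne b_2$, the elements $D\fs$ and $D'\fs$ are the relations $(\mathbf{B2})$ and $(\mathbf{B2'})$. In the other cases they lie in $\cR$. If $b_1=b_2$, both equal $-\fs_1-\fs_2$, and $\fs_1,\fs_2$ are degenerate. If $\fs$ is degenerate, so is $\fs|_{\bar H}$, and each of $\beta_1,\beta_2$ either contains a zero or begins with two opposite characters.

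\smallskip
\noindent
{\em Step 2: $\Psi$ is an automorphism of $\cT$, and $\Psi\cR=\cR$.}

The operator $1-\Psi$ lowers $|H|$, so it is nilpotent. Hence $\Psi$ is invertible, and $\Phi=\Psi^{-1}=\sum_{i\ge0}(1-\Psi)^i$ preserves every subgroup preserved by $\Psi$. Now, restriction to $K\subseteq H$ takes a relation $(\mathbf Z)$, $(\mathbf O)$, $(\mathbf V)$, or $(\mathbf E)$ to one of the same kind, and $\Psi$ commutes with conjugation. So $\Psi$ maps $\cR$ onto itself, and likewise the kernel of $\cT\to\SC_n(G)$.

\smallskip
\noindent
{\em Step 3: $\Psi D=D'\Psi$.}

Both sides vanish when $r=1$. For $r\ge2$, the operations $\fs\mapsto\fs_1$ and $\fs\mapsto\fs_2$ commute with restriction, hence with $\Psi$. As for the last term, the subgroups of $\bar H$ are exactly the subgroups of $H$ on which $b_1=b_2$, so that
$$
\Psi(\fs|_{\bar H})=\sum_{K\subseteq H}\delta(\fs|_K)\,\fs|_K.
$$

\smallskip
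By Steps 2 and 3,
$$
\Psi(\cR+D\cT)=\cR+D'\Psi\cT=\cR+D'\cT,
$$
and the theorem follows from Step 1.
\end{proof}

Together with Lemma~\ref{lemm:split}, this proves \eqref{eqn:main}.

\section{Examples and applications}
\label{sect:exam}

\subsection{A cyclic group}
Let $\fC_m$ be the group of $m$-th roots of unity, with character group $\bZ/m$. Take $n=2$ and $G=Y=\fC_{15}$, and drop $Y$ from the notation. For $\fs=(\fC_{15},(1,7))$ we have $\bar H=\fC_3$ and
$$
D\fs=(\fC_{15},(1,7))-(\fC_{15},(9,7))-(\fC_{15},(1,6))-(\fC_3,(1,1)).
$$
Under $\Psi$, the last term cancels against $\fs|_{\fC_3}$. Modulo degenerate triples,
\begin{align*}
\Psi(D\fs)={}&(\fC_{15},(1,7))-(\fC_{15},(9,7))-(\fC_{15},(1,6))\\
&+(\fC_5,(1,2))-(\fC_5,(4,2))-(\fC_5,(1,1)).
\end{align*}
The two lines are the relations $(\mathbf{B2'})$ for $\fs$ and for $\fs|_{\fC_5}$. This illustrates that $\Psi$ is unitriangular on relations, just as it is on generators.

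\subsection{Abelian groups}
For abelian $G$, conjugation acts trivially, and \eqref{eqn:main} reads
$$
\BC_n(G)\simeq\bigoplus_{1\ne H\subseteq Y\subseteq G}\cB_n(H).
$$
In this case, \cite[Proposition 6.2]{TYZ} also describes the product in terms of the decomposition, by a further application of Weisner's theorem. That application can be avoided as well. For triples $\fs=(H,Y,\beta)$ and $\ft=(H',Y',\beta')$, put
\begin{align*}
\fs\times\ft&:=(H\cap H',\,Y\cap Y',\,\beta|_{H\cap H'}\cup\beta'|_{H\cap H'}),\\
\fs*\ft&:=\begin{cases}(H,\,Y\cap Y',\,\beta\cup\beta')&\text{if }H=H',\\ 0&\text{if }H\ne H',\end{cases}
\end{align*}
where $\cup$ is concatenation, and extend bilinearly.

\begin{prop}
For abelian $G$ and $n,n'\ge 1$, these formulas define products
\begin{align*}
\times&:\BC_n(G)\otimes\BC_{n'}(G)\to\BC_{n+n'}(G),\\
*&:\BC'_n(G)\otimes\BC'_{n'}(G)\to\BC'_{n+n'}(G),
\end{align*}
and $\Psi(\fs\times\ft)=\Psi(\fs)*\Psi(\ft)$.
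\end{prop}

\begin{proof}
The identity holds before any relations are imposed: both sides equal the sum of $\fs|_K*\ft|_K$ over the common subgroups $K$ of $H$ and $H'$. The operation $\fs\mapsto\fs*\ft$ takes each defining relation of $\BC'_n(G)$ to zero or to a relation of the same kind, modulo $(\mathbf Z)$. By $(\mathbf O)$, the same holds in the second variable. So $*$ is well defined, and by Theorem~\ref{thm:main}, so is $\times$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Greene}
C.~Greene.
\newblock On the M\"obius algebra of a partially ordered set.
\newblock {\em Advances in Math.}, 10:177--187, 1973.

\bibitem{HKT}
B.~Hassett, A.~Kresch, and Yu.~Tschinkel.
\newblock Symbols and equivariant birational geometry in small dimensions, 2020.
\newblock {\tt arXiv:2010.08902}.

\bibitem{KPT}
M.~Kontsevich, V.~Pestun, and Yu.~Tschinkel.
\newblock Equivariant birational geometry and modular symbols.
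\newblock {\em J. Eur. Math. Soc.}, 25:153--202, 2023.

\bibitem{BnG}
A.~Kresch and Yu.~Tschinkel.
\newblock Equivariant birational types and Burnside volume.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 23:1013--1052, 2022.

\bibitem{KT-struct}
A.~Kresch and Yu.~Tschinkel.
\newblock Equivariant Burnside groups: structure and operations, 2021.
\newblock {\tt arXiv:2105.02929}.

\bibitem{KT-survey}
A.~Kresch and Yu.~Tschinkel.
\newblock Invariants in equivariant birational geometry, 2026.
\newblock {\tt arXiv:2602.23998}.

\bibitem{Solomon}
L.~Solomon.
\newblock The Burnside algebra of a finite group.
\newblock {\em J. Combinatorial Theory}, 2:603--615, 1967.

\bibitem{TYZ}
Yu.~Tschinkel, K.~Yang, and Zh.~Zhang.
\newblock Combinatorial Burnside groups.
\newblock {\em Res. Number Theory}, 8(2):Paper No. 33, 2022.
\newblock Numbering as in {\tt arXiv:2112.12801}.

\bibitem{Weisner}
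L.~Weisner.
\newblock Abstract theory of inversion of finite series.
\newblock {\em Trans. Amer. Math. Soc.}, 38:474--484, 1935.

\end{thebibliography}

\end{document}
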